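# Waiting does not help: a short proof that the price of anarchy of algorithmic monoculture is at most 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kleinberg, Sinanaj and Tardos showed that the hiring game with stochastically consistent rankings has price of anarchy at most 2. We give a short, self-contained proof of the full theorem, including its smoothness form. We let the equilibrium firms hire first, and then let the optimal firms hire from what is left. The only probabilistic fact needed is that letting one more firm go immediately ahead of you does not help you in expectation.

## 1. Previous work and what is new

Kleinberg and Raghavan [1] introduced a game in which firms choose between a shared ranking algorithm and private evaluators. They showed that rational adoption of the algorithm can lower welfare, and asked for price of anarchy bounds.

Kleinberg, Sinanaj and Tardos [2, Theorem 1] gave the bound 2 for any number of firms and any collection of stochastically consistent ranking technologies. They also showed that the game is $(1,1)$-smooth and that the bound is asymptotically tight. Theirs is the only previous proof I know of. It rests on a deviation lemma [2, Lemma 1] that compares a firm's hires in two different, dependent runs of the mechanism, conditioned on an event involving both runs.

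**What is new** is a proof of the same theorem, under the same hypotheses, that does not need that lemma. Concatenating the two profiles makes one history a prefix of the other, so the comparison can be made one hire at a time. Section 3 contains the whole proof and uses no outside result. Section 4 compares the two proofs, and Section 5 gives two further consequences of the method. The lower bounds of [2], and its separate theorem on approximately consistent rankings, are not treated here.

**Credit for ideas.** Bounding the optimum by a combination of equilibrium and optimum follows Vetta [3], and the passage from smoothness to equilibria is Roughgarden's [4]. Concatenation and diminishing returns for sequences appear in [5, 6]. Exchanging two candidates in two rankings is already used in [2]. A related two-firm calculation with first and second choices appears in [1].

## 2. The model and the theorem

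The model is that of [2]. There are $n$ firms and $m$ candidates. Candidate $a$ has the same value $x_a\ge 0$ to every firm, and the vector $x$ has an arbitrary distribution.

Given $x$, each *technology* $R$ draws one ranking of the candidates from a distribution $p_R$, which may depend on $x$. Distinct technologies draw independently given $x$. Each firm $i$ chooses a technology $s_i$ from its own menu. Menus may overlap arbitrarily, and firms that choose the same technology receive the same ranking. This covers both common and private technologies.

The firms are then called in a uniformly random order, independent of everything else. Each hires the highest remaining candidate in its ranking, and gets value $0$ if nobody remains. The utility $u_i(s)$ is the expected value of firm $i$'s hire, and $SW(s)=\sum_i u_i(s)$.

Every technology is assumed to be *stochastically consistent*:

> **(SC)** If $x_a\ge x_b$ and a ranking $\pi$ places $b$ above $a$, then exchanging $a$ and $b$ gives a ranking $\pi'$ with $p_R(\pi')\ge p_R(\pi)$.

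Definition 1 of [2] states this inequality conditionally on the relative order of the other candidates. That order and the positions of $a$ and $b$ determine the ranking, so the two formulations are equivalent.

**Theorem** (Kleinberg, Sinanaj and Tardos). *For all profiles $s$ and $t$,*

$$SW(t)\ \le\ SW(s)+\sum_{i=1}^n u_i(t_i,s_{-i}). \tag{1}$$

*Consequently, every pure Nash, mixed Nash, correlated or coarse correlated equilibrium has at least half the optimal welfare.*

## 3. The proof

Fix $x$. A *queue* is a finite sequence of technologies, with repetitions allowed. To run a queue, let each entry in turn hire the highest remaining candidate in its ranking, if any remains. All occurrences of a technology use the same ranking.

Write $PQ$ for the queue $P$ followed by the queue $Q$. Let $W(P)$ be the expected total value hired by $P$. Let $v(R\mid P)$ be the expected value hired by a technology $R$ placed directly after $P$.

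**Lemma (waiting does not help).** *For all queues $P,Q$ and every technology $R$,*

$$v(R\mid PQ)\le v(R\mid P).$$

*Proof.* By induction on the length of $Q$, we may assume that $Q$ is a single technology, possibly $R$ itself. Let $L$ be the random set of candidates left by $P$. For $a\ne b$, define the event

$$E_{ab}:\quad \text{within } L,\ \ Q \text{ and } R \text{ both rank } a \text{ first, and } R \text{ ranks } b \text{ second.}$$

If $|L|\le1$, waiting for $Q$ leaves $R$ with nobody, which is no gain. If $|L|\ge 2$, waiting changes $R$'s hire only when some $E_{ab}$ occurs, and then $R$ gets $b$ instead of $a$. Hence

$$v(R\mid P)-v(R\mid PQ)\ \ge \sum_{a,b:\ x_a>x_b}(x_a-x_b)\bigl(\Pr[E_{ab}]-\Pr[E_{ba}]\bigr).$$

Fix $a,b$ with $x_a>x_b$. Given a tuple of rankings in $E_{ba}$, exchange $a$ and $b$ in the rankings of $Q$ and $R$ (just once if $Q=R$). This map is injective, and it has two further properties.

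* *Its image lies in $E_{ab}$.* Both $a$ and $b$ were available throughout $P$, so each entry of $P$ hired someone it ranks above both. The exchange does not alter the part of any ranking above both. So $P$ makes the same hires, even if it contains $Q$ or $R$, and leaves the same set $L$. Within $L$, the candidates $a$ and $b$ have traded places for $Q$ and $R$.

* *It does not decrease probability.* Each altered ranking had $b$ above $a$, so by (SC) its probability does not decrease. By independence, the probability of a tuple is the product of the probabilities of its rankings.

Thus $\Pr[E_{ab}]\ge\Pr[E_{ba}]$, and every term of the sum is nonnegative. ∎

*Proof of the Theorem.* Fix also the order of the firms, and number them $1,\dots,n$ in that order. The profiles $s$ and $t$ are now queues. Write $s_{<i}=s_1\cdots s_{i-1}$, and likewise for $t$.

For any realization of the rankings, the queue $st$ hires everyone that $t$ alone hires. Indeed, suppose $t_i$ hires $c$ when $t$ runs alone. Everyone that $t_i$ ranks above $c$ is hired by $t_{<i}$, and hence, by induction on $i$, also by $s\,t_{<i}$. So when $t_i$'s turn comes in $st$, either $c$ is already hired or $t_i$ hires $c$.

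Values are nonnegative, and $s_{<i}$ is a prefix of $s\,t_{<i}$. This inclusion and the Lemma therefore give

$$W(t)\ \le\ W(st)\ =\ W(s)+\sum_{i} v(t_i\mid s\,t_{<i})\ \le\ W(s)+\sum_i v(t_i\mid s_{<i}). \tag{2}$$

For the fixed values and order, $v(t_i\mid s_{<i})$ is exactly firm $i$'s expected payoff when it alone deviates from $s$ to $t_i$. Averaging (2) over the values and the order gives (1).

Finally, let $s$ be drawn from an equilibrium of any of the listed kinds, and let $t$ be any fixed profile. Then $\mathbb E\,u_i(t_i,s_{-i})\le \mathbb E\,u_i(s)$ for every $i$. Taking expectations in (1) gives $SW(t)\le 2\,\mathbb E\,SW(s)$. ∎

## 4. Comparison with the earlier proof

The proof in [2] splits the optimal welfare into "snatched" and "available" parts, and bounds the second part with the deviation lemma. The proof of that lemma conditions on the set hired earlier under $s$, and on the rank, outside that set, of the firm's hire under $t$. It then identifies an earlier competitor under $t$, and conditions on a pair of candidates, four positions in two rankings, and all the other rankings. Common technologies need a further case analysis.

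The underlying difficulty is that other firms may move between the competitor and the deviating firm, and an exchange can change their hires. For example, take three firms and five candidates $a,b,c,d,e$. Suppose that:

* under $s$, firms 1 and 2 hire $d$ and $e$, using technologies not in $t$;
* the rankings of $t_1$ and $t_3$ begin $a,b,c$, and that of $t_2$ begins $a,c,b$.

Firm 3 hires $a$ when it deviates from $s$. Under $t$ it hires $b$, because firm 1 has taken $a$. Now exchange $a$ and $b$ in $t_1$ and $t_3$. Firm 2's hire under $t$ changes from $c$ to $a$, so firm 3's two hires become $(b,c)$ rather than $(b,a)$. This does not contradict the statement of the deviation lemma, but it shows that an exchange argument for it must account for the firms in between.

In Section 3 there are no firms in between, since $Q$ and $R$ are adjacent. The only comparison of two runs with different beginnings is the deterministic inclusion behind $W(t)\le W(st)$. No conditioning on histories is needed, and one argument covers common and private technologies.

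## 5. Two further consequences

This section is not needed for the Theorem. Note first that (2) holds for each order of the firms. So the Theorem holds for any distribution of the order, including a fixed order.

**Corollary 1 (several hires per firm).** *The Theorem remains true if each firm $i$ has a quota $q_i\ge 1$ and, on its turn, hires its $q_i$ highest remaining candidates (all of them, if fewer remain).*

*Proof.* A firm with technology $R$ and quota $q$ is the queue $R^q$, consisting of $q$ copies of $R$. Let $v(R^q\mid P)$ be the expected total value it hires after $P$. We claim that $v(R^q\mid PQ)\le v(R^q\mid P)$. Again we may take $Q$ to be a single technology making one hire.

If $|L|\le q$, the firm gets all of $L$ by not waiting, so waiting is no gain. Otherwise, redefine $E_{ab}$ as the event that, within $L$, technology $Q$ ranks $a$ first, while $R$ ranks $a$ among its first $q$ and $b$ in position $q+1$. Waiting changes the firm's hires only on these events, where it replaces $a$ by $b$. On $E_{ba}$ both rankings place $b$ above $a$, and the same exchange maps $E_{ba}$ injectively into $E_{ab}$. The claim follows as before.

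Now (2) holds with each $s_i$ and $t_i$ replaced by $s_i^{q_i}$ and $t_i^{q_i}$. ∎

**Corollary 2 (known order, equal access).** *Suppose each firm makes one hire, and the order $1,\dots,n$ is fixed and known. Suppose also that every menu consists of the same common technologies together with the firm's own independent copies of the same private technologies, as in [1]. Then every pure Nash equilibrium $s$ and every profile $t$ satisfy*

$$SW(s)\ \ge\ \bigl(1-(1-1/n)^n\bigr)\,SW(t)\ \ge\ (1-1/e)\,SW(t).$$

*Proof.* We use the classical analysis of the greedy algorithm [7]. Average $W$ and $v$ over $x$. We may assume $W(s)<\infty$. Form $t'$ from $t$ by replacing its private technologies with fresh independent copies, so that $W(t')=W(t)$. The argument for (2), with $s_{<i}$ in place of $s$, gives

$$W(t)\le W(s_{<i}\,t')\le W(s_{<i})+\sum_{j=1}^n v(t'_j\mid s_{<i}).$$

Firm $i$ can obtain the payoff $v(t'_j\mid s_{<i})$ by choosing $t'_j$ if it is common, or its own copy of $t'_j$ if it is private. So each summand is at most $u_i(s)=W(s_{\le i})-W(s_{<i})$. Rearranging,

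$$W(t)-W(s_{\le i})\le(1-1/n)\bigl(W(t)-W(s_{<i})\bigr).$$

Applying this for $i=1,\dots,n$ proves the claim. ∎

## References

1. J. Kleinberg and M. Raghavan. Algorithmic monoculture and social welfare. *PNAS* 118(22), e2018340118, 2021. arXiv:2101.05853.
2. R. Kleinberg, E. Sinanaj and É. Tardos. Price of anarchy of algorithmic monoculture. arXiv:2604.00444, 2026.
3. A. Vetta. Nash equilibria in competitive societies, with applications to facility location, traffic routing and auctions. *FOCS*, 2002.
4. T. Roughgarden. Intrinsic robustness of the price of anarchy. *Journal of the ACM* 62(5), 2015.
5. M. Streeter and D. Golovin. An online algorithm for maximizing submodular functions. *NIPS*, 1577–1584, 2008.
6. S. Alaei, A. Makhdoumi and A. Malekian. Maximizing sequence-submodular functions and its application to online advertising. arXiv:1009.4153.
7. G. L. Nemhauser, L. A. Wolsey and M. L. Fisher. An analysis of approximations for maximizing submodular set functions—I. *Mathematical Programming* 14, 265–294, 1978.
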